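\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ih}{\mathfrak{ih}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Kum}{Kum}

\title[Motives of moduli spaces with fixed determinant]{On the intersection motive of moduli spaces of sheaves with fixed determinant on an Abelian surface}
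\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14C30, 14D20, 14J42}
\keywords{Moduli spaces of sheaves, intersection cohomology, motives, Hodge conjecture}

\begin{document}

\begin{abstract}
Let $N$ be the moduli space of semistable sheaves with fixed determinant on a complex Abelian surface $A$, for a generic polarization and a Mukai vector of positive square and arbitrary divisibility. We show that the intersection cohomology of $N$ is the realization of a Chow motive in the tensor category generated by $A$. This motive is a direct summand of the motive of a resolution of $N$. The conjectures of Hodge and Tate follow for the intersection cohomology of all powers of $N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A moduli space of sheaves on an Abelian surface should have no motive other than those which can be built from the surface. For the full moduli space, the standard approach uses the Chern classes of a universal sheaf. Once the determinant is fixed, there are cohomology classes which are not tautological, and this approach no longer suffices.

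Let $A$ be a complex Abelian surface with dual $\hat A$. Its algebraic Mukai lattice is
\[
\Lambda=\ZZ\oplus\NS(A)\oplus\ZZ,\qquad \langle(r,c,s),(r',c',s')\rangle=cc'-rs'-r's .
\]
Fix an effective Mukai vector $v\in\Lambda$ with $v^2>0$ and a $v$-generic polarization $H$. The moduli space $M=M_v(A,H)$ of semistable sheaves is an irreducible projective variety of dimension $v^2+2$, and its stable locus is smooth and dense \cite{Yos01,KLS06}. We have closed subvarieties
\[
K_v(A,H)\subset N_v(A,H)\subset M_v(A,H),
\]
where $N_v(A,H)$ is a fibre of the determinant and $K_v(A,H)$ is a fibre of the Albanese map $M\to A\times\hat A$. For $v$ not primitive they are singular. In that case $M$ has a symplectic resolution only when $v=2v_0$ with $v_0^2=2$.

For primitive $v$, B\"ulles \cite{Bul20} deduced from Markman's formula for the diagonal \cite{Mar02} that the motive of $M$ lies in the tensor category $\langle\h(A)\rangle$. Floccari, Fu and Zhang \cite{FFZ21} extended this to the symplectic resolution for $v=2v_0$, $v_0^2=2$. For the same vectors, Floccari \cite{Flo23} treated the resolution of $K_v(A,H)$, a variety of OG6-type, by means of a double cover special to dimension six. More recently, the Hodge conjecture has been proved for the smooth varieties of generalized Kummer type \cite{FF26,WW26}. The present note concerns the varieties $N_v(A,H)$, with no condition on the divisibility of $v$.

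\begin{theorem}\label{thm:main}
Let $A$, $v$ and $H$ be as above, and put $N=N_v(A,H)$. Let $\rho\colon\widetilde N\to N$ be a projective resolution which is an isomorphism over the stable locus. There is a direct summand $\ih(N)$ of the Chow motive $\h(\widetilde N)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its realization is $\IH^\bullet(N,\QQ)$, embedded in $H^\bullet(\widetilde N,\QQ)$ by a splitting of the decomposition theorem.
\item It belongs to $\langle\h(A)\rangle$.
\end{enumerate}
More precisely, $\ih(N)$ is a direct summand of a Tate twist of $\h(\Kum^{n}(A')\times B')$. Here $\Kum^n(A')$ is a generalized Kummer variety on a surface $A'$ isogenous to $A$, and $B'\subset A\times\hat A$ is a closed subgroup of dimension two.
\end{theorem}

For an arbitrary singular variety, even the existence of an intersection Chow motive is conjectural; see \cite{CH00}. Theorem \ref{thm:main} has the following consequences.

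\begin{corollary}\label{cor:main}
The motive $\ih(N)$ is Kimura finite dimensional. Moreover, for all $j\geq1$:
\begin{itemize}
\item every Hodge class and every Tate class in $\IH^\bullet(N^j)\subset H^\bullet(\widetilde N^j)$ is algebraic;
\item the singular variety $N^j$ satisfies the Hodge conjecture in the form of Jannsen \cite{Jan90}: every rational Hodge class in $W_{-2i}H_{2i}(N^j,\QQ)$ is the class of an $i$-cycle.
\end{itemize}
\end{corollary}

These results fall short of the two main questions suggested by \cite{Flo23}. We do not prove that every projective variety of OG6-type has Abelian Chow motive, and we do not obtain the analogue of Theorem \ref{thm:main} for $K_v(A,H)$. The last section indicates where the method stops.

The proof uses no universal sheaf. We add to $v$ a multiple of a suitable isotropic vector $w$, obtaining a vector $u$ whose moduli space is smooth and birational to a moduli space of sheaves of rank one. On a wall in the space of stability conditions, extensions of objects of class $w$ by sheaves of class $v$ are contracted. The self-intersection of the contracted locus gives a self-correspondence of $\widetilde N$ over $N$ which is generically the identity and factors through an Abelian motive. A congruence condition on $w$ makes the construction compatible with fixing the determinant.

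Several ideas are borrowed. Splitting off the motive of a stratum by such a self-intersection is the method of de Cataldo--Migliorini \cite{dCM04}. Up to a derived equivalence, our correspondences are of the type studied by Baranovsky \cite{Bar00}. Reduction to rank one through wall-crossing appears in work of Yoshioka and his collaborators \cite{MYY18,Yos16}, and in Donaldson--Thomas theory in \cite{FT23}.

\subsection*{Notation and conventions}
Varieties are defined over $\CC$, and Chow groups and motives have rational coefficients. We write $\h(X)$ for the Chow motive of a smooth projective variety $X$. The category $\langle\h(A)\rangle$ consists of the direct summands of finite sums of motives $\h(A^i)(j)$. A Tate class is an $\ell$-adic class fixed by an open subgroup of the Galois group of a finitely generated field of definition.

\section{Moduli spaces of stable complexes}

The group $B=A\times\hat A$ acts on $D^b(A)$ by $(a,\xi)\cdot E=t_a^*E\otimes\xi$. If $E$ has Mukai vector $\gamma=(r,c,s)$, then
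\begin{equation}\label{eq:det}
\det(b\cdot E)=\det(E)\otimes\nu_\gamma(b),\qquad \nu_\gamma(a,\xi)=\phi_c(a)+r\xi,
\end{equation}
where $\phi_c\colon A\to\hat A$ is the homomorphism defined by $c$. If $\gamma^2>0$, then $r\neq0$ or $c^2>0$, so $\nu_\gamma\colon B\to\hat A$ is surjective.

Let $\Stab(A)$ be Bridgeland's distinguished component of the space of stability conditions. We use the following known facts.

\begin{enumerate}[label=(\alph*)]
\item\label{fact:stab} The central charge of $\sigma\in\Stab(A)$ is $Z=\langle\Omega,-\rangle$, where the real and imaginary parts of $\Omega\in\Lambda_\CC$ span a positive definite plane. The map $\sigma\mapsto\Omega$ is a local homeomorphism to $\Lambda_\CC$. Derived equivalences preserve the distinguished components, and $B$ acts trivially on $\Stab(A)$. The Mukai vector of a stable object has non-negative square. See \cite[\S15]{Bri08} and \cite{HMS08}.

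\item\label{fact:walls} The walls for a given class $\gamma$ are locally finite. If $\sigma_+$ is close enough to $\sigma_0$, an object of class $\gamma$ is $\sigma_+$-stable exactly when it is $\sigma_0$-semistable and is not $\sigma_+$-destabilized by a subobject in the Abelian category of $\sigma_0$-semistable objects of its phase. There is an open chamber $\mathcal C\subset\Stab(A)$ in which the semistable objects of class $v$ are, up to shift, the $H$-semistable sheaves, with the same stable factors. The classes of these factors are proportional to $v$. See \cite[\S\S9, 14]{Bri08} and \cite{Tod08,MYY18}.

\item\label{fact:good} The $\sigma$-semistable objects of given class $\gamma$ and given phase have a good moduli space $M_\sigma(\gamma)$. It is a proper algebraic space whose points are the S-equivalence classes \cite{AHH23,BLMNPS21}.

\item\label{fact:smooth} Let $\gamma$ be primitive with $\gamma^2\geq0$, and suppose that all $\sigma$-semistable objects of class $\gamma$ are stable. Then $M_\sigma(\gamma)$ is a smooth projective symplectic variety of dimension $\gamma^2+2$.

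If $\gamma^2=0$, it is an Abelian surface isogenous to $A$. If in addition $\langle\gamma,\Lambda\rangle=\ZZ$, a universal object gives an equivalence $D^b(M_\sigma(\gamma))\simeq D^b(A)$.

If $\gamma^2\geq6$, the Albanese fibres are hyper-K\"ahler varieties, permuted transitively by $B$, and the birational class of $M_\sigma(\gamma)$ is independent of the generic $\sigma$. See \cite{Yos01,MYY18,Yos16}.
\end{enumerate}

\begin{lemma}\label{lem:ambient}
Let $u\in\Lambda$ with $u^2\geq6$, and suppose that $\langle u,z\rangle=1$ for an isotropic $z\in\Lambda$. Let $\sigma$ be $u$-generic, and let $N_+$ be a fibre of the determinant on $M_\sigma(u)$. Then $N_+$ is smooth, and $\h(N_+)$ is a direct summand of $\h(\Kum^n(A')\times B')$, with $A'$ and $B'$ as in Theorem \ref{thm:main}. In particular $\h(N_+)\in\langle\h(A)\rangle$.
\end{lemma}

\begin{proof}
Both $u$ and $z$ are primitive. Smoothness of $N_+$ follows from \eqref{eq:det}, since $\nu_u$ is surjective.

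By \ref{fact:smooth} there is an equivalence $D^b(A)\simeq D^b(A')$ sending $z$ to the class of a point, and hence $u$ to a vector of rank $-1$. After a shift and a twist by a line bundle, it sends $u$ to $(1,0,-n-1)$, where $u^2=2n+2$. Thus $M_\sigma(u)$ is birational to $\hat A'\times A'^{[n+1]}$.

Birational maps of smooth projective varieties commute with the Albanese maps. Therefore an Albanese fibre $K_+\subset N_+$ of $M_\sigma(u)$ is birational to $\Kum^n(A')$. By \cite{Rie14}, these two hyper-K\"ahler varieties have isomorphic Chow motives.

Put $B'=\ker\nu_u$. Every point of $N_+$ has the form $b\cdot E$ with $E\in K_+$, and \eqref{eq:det} forces $b\in B'$. Hence $K_+\times B'\to N_+$ is surjective, and $\h(N_+)$ is a summand of $\h(K_+\times B')$. Finally, $\h(\Kum^n(A'))\in\langle\h(A')\rangle=\langle\h(A)\rangle$ by \cite{Xu18,FTV19}, and the components of $B'$ are isogeny factors of $A^2$.
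\end{proof}

\section{The singular moduli space as a stratum}

Let $N$ and $\rho$ be as in Theorem \ref{thm:main}. We write $M^s\subset M$ and $N^s\subset N$ for the stable loci, and regard $N^s$ also as an open subset of $\widetilde N$. The aim of this section is the following statement.

\begin{proposition}\label{prop:epsilon}
There is a class $\epsilon\in\CH_{\dim N}(\widetilde N\times_N\widetilde N)$ which restricts to the diagonal over $N^s$, and whose associated endomorphism of $\h(\widetilde N)$ factors as
\[
\h(\widetilde N)\xrightarrow{\ \alpha\ }\h(N_+)(d)\xrightarrow{\ \beta\ }\h(\widetilde N)
\]
for some integer $d$ and some variety $N_+$ as in Lemma \ref{lem:ambient}.
\end{proposition}

Since $\nu_v$ is surjective, we can fix an integer $e\geq1$ and a homomorphism $\iota\colon\hat A\to B$ such that $\nu_v\circ\iota$ is multiplication by $e$. We first choose the wall.

\begin{lemma}\label{lem:wall}
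There are isotropic vectors $w,z\in\Lambda$, an integer $k\geq1$ and a stability condition $\sigma_0\in\mathcal C$, with central charge $Z_0$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w\equiv\pm(0,0,1)\bmod e\Lambda$, and $\langle w,z\rangle=-1$;
\item $Z_0(w)\in\RR_{>0}\,Z_0(v)$, and $q:=\langle v,w\rangle\geq3$;
\item the vector $u=v+kw$ satisfies $\langle u,z\rangle=1$.
\end{enumerate}
Moreover, every $\sigma_0$-semistable object of class $w$ is stable.
\end{lemma}

\begin{proof}
Take $\sigma\in\mathcal C$, with central charge $Z=\langle\Omega,-\rangle$. Using the action of $\CC$, assume $Z(v)=1$. The space $\Lambda_\RR$ has signature $(2,\operatorname{rk}\NS(A))$. Thus $(\operatorname{Im}\Omega)^\perp$ is Lorentzian and contains $v$. The restriction of $Z$ to it is real, with negative definite kernel. Consequently $Z$ is positive on the non-zero vectors of the closed half-cone of non-negative vectors which contains $v$.

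Choose an isotropic $y_0\neq0$ in this half-cone. Then $Z(y_0)>0$ and $\langle v,y_0\rangle>0$. The vectors $v$ and $y_0$ are linearly independent. So, for every $y$ in a small neighbourhood $\mathcal U$ of $y_0$, a small change of $\operatorname{Im}\Omega$ makes it orthogonal to both $v$ and $y$. By \ref{fact:stab} this gives a point of $\mathcal C$ at which $v$ and $y$ have positive real central charge.

The lines spanned by $\exp(\eta)=(1,\eta,\eta^2/2)$, for $\eta\in\NS(A)_\QQ$, are dense among real isotropic lines. Hence there is an isotropic $y\in\Lambda$ of non-zero rank whose positive ray meets $\mathcal U$. Choose $\xi_0\in\Lambda\cap y^\perp$ with $\xi_0^2\neq0$. For $\xi=me\xi_0$, with $m\geq1$, consider the Eichler transvection
\[
g_m(x)=x+\langle x,y\rangle\xi-\langle x,\xi\rangle y-\tfrac12\xi^2\langle x,y\rangle y .
\]
It is an isometry of $\Lambda$ congruent to the identity modulo $e$. As $m\to\infty$, the vector $m^{-2}g_m(0,0,1)$ tends to a non-zero multiple of $y$. For $m$ large and a suitable sign, $g=\pm g_m$ therefore gives a vector $w=g(0,0,1)$ whose positive ray meets $\mathcal U$ and for which $q\geq3$. This provides $\sigma_0$ and proves (ii).

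Set $z=g(\exp(tH))$ for an integer $t$. Then (i) holds. The vector $g^{-1}v$ has rank $-q$, so
\[
\langle v,z\rangle=\tfrac12\,q\,t^2H^2+O(t).
\]
For $t$ large, $k=\langle v,z\rangle-1$ is positive and (iii) holds.

Finally, consider the stable factors of a $\sigma_0$-semistable object of class $w$. Their classes have non-negative square and positive real central charge. They therefore lie in a single closed half-cone of the Lorentzian space $\ker(\operatorname{Im}Z_0)$. The isotropic vector $w$ spans an extremal ray of this cone and is primitive, so there is only one factor.
\end{proof}

Fix these data. From now on all objects are $\sigma_0$-semistable of the same phase as the sheaves in $M=M_{\sigma_0}(v)$, and exact sequences are taken in the Abelian category of such objects. Let $T=M_{\sigma_0}(w)$. It is an Abelian surface, and we fix a point $G_0\in T$.

\begin{lemma}\label{lem:divisible}
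There is a morphism $\lambda\colon T\to\hat A$ such that $\det G=\det G_0\otimes\lambda(G)^{\otimes e}$ for all $G\in T$.
\end{lemma}

\begin{proof}
Since $\langle w,z\rangle=-1$, there is an equivalence $D^b(T)\simeq D^b(A)$ sending skyscraper sheaves to the objects parametrized by $T$. By \cite{Orl02} it induces an isomorphism $T\times\hat T\cong B$ compatible with the actions on the two categories. Hence $B$ acts transitively on $T$, with connected stabilizer.

By Lemma \ref{lem:wall}(i), the rank and the first Chern class of $w$ are divisible by $e$. Thus $\nu_w=e\mu$ for a homomorphism $\mu\colon B\to\hat A$. On the stabilizer of $G_0$ we have $e\mu=0$ by \eqref{eq:det}, and so $\mu=0$ by connectedness. We may therefore define $\lambda(b\cdot G_0)=\mu(b)$.
\end{proof}

Choose a $u$-generic $\sigma_+$ close to $\sigma_0$ for which $v$ has smaller phase than $w$. Put
\[
M_+=M_{\sigma_+}(u),\qquad M_0=M_{\sigma_0}(u),
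\]
and let $\pi\colon M_+\to M_0$ be the natural morphism. Since $u^2=v^2+2kq\geq6$, Lemma \ref{lem:ambient} applies to $M_+$.

Let $T^k_\circ\subset T^k$ be the locus of pairwise distinct points. For $F\in M^s$ and $G\in T$, stability and Serre duality give $\Hom(G,F)=\Ext^2(G,F)=0$. Hence $\dim\Ext^1(G,F)=q$. We obtain an \'etale locally trivial fibration
\[
f\colon P\to M^s\times T^k_\circ,\qquad f^{-1}(F,G_1,\dots,G_k)=\prod_{i=1}^k\PP\Ext^1(G_i,F),
\]
of relative dimension $d=k(q-1)$. A point of $P$ determines an extension
\begin{equation}\label{eq:extension}
0\to F\to E\to G_1\oplus\dots\oplus G_k\to0 .
\end{equation}
The symmetric group $\mathfrak S_k$ acts freely on $P$.

\begin{lemma}\label{lem:normal}
Sending \eqref{eq:extension} to $E$ defines an unramified morphism $g\colon P\to M_+$ whose non-empty fibres are the $\mathfrak S_k$-orbits. Its normal bundle is the relative cotangent bundle $\Omega_f$.
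\end{lemma}

\begin{proof}
A non-zero subobject of $E$ which does not contain the simple object $F$ embeds in $\bigoplus G_i$. It then contains some $G_i$, which splits the $i$-th extension class; this is impossible. So every proper non-zero subobject of $E$ contains $F$, and has class $v+jw$ with $j<k$. Its $\sigma_+$-phase is smaller than that of $u$, and $E$ is $\sigma_+$-stable by \ref{fact:walls}. Universal extensions exist \'etale locally on $P$, so $g$ is a morphism.

The object $E$ determines its socle $F$, the set $\{G_i\}$, and the extension classes up to scalars. This describes the fibres of $g$. The same reconstruction works over the dual numbers, because $\Hom(F,G_i)=0$ and $\Hom(G_i,G_j)=0$ for $i\neq j$. Indeed, by these vanishings, in a trivial first order deformation of $E$ both the subobject $F$ and the decomposition of $E/F$ deform uniquely, hence trivially. Thus $g$ is unramified.

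The normal bundle $\mathcal N$ has rank
\[
(v^2+2kq+2)-(v^2+2+2k+d)=d .
\]
Let $\omega$ be the symplectic form of $M_+$. On a fibre $Q\cong(\PP^{q-1})^k$ of $f$, contracting $g^*\omega$ with vertical vectors gives a section of $\Omega_Q\otimes\Omega_P|_Q$. This section vanishes, since neither $\Omega_Q$ nor $\Omega_Q^{\otimes2}$ has non-zero sections. So $\omega$ maps the relative tangent bundle of $f$ to $\mathcal N^\vee$. The map is injective on fibres and both bundles have rank $d$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:epsilon}]
Let $L$ be the determinant of the sheaves in $N$. Put $L_+=L\otimes(\det G_0)^{\otimes k}$, and let $N_+\subset M_+$ be the fibre of the determinant over $L_+$. By \eqref{eq:det} and Lemma \ref{lem:divisible}, the map
\begin{equation}\label{eq:product}
(F,G_1,\dots,G_k)\longmapsto\Bigl(\iota\bigl(-\textstyle\sum_i\lambda(G_i)\bigr)\cdot F,\ G_1,\dots,G_k\Bigr)
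\end{equation}
is an isomorphism from $N\times T^k$ onto the locus in $M\times T^k$ where the product of the determinants is $L_+$. It commutes with the permutations of the $G_i$.

Put $V=\widetilde N\times T^k$ and $V_\circ=N^s\times T^k_\circ$. Composing $\rho$, the map \eqref{eq:product} and the direct sum gives a morphism $s\colon V\to M_0$. The stable factors of a sheaf in $M$ have classes proportional to $v$, so none has class $w$. Therefore
\begin{equation}\label{eq:fibres}
s(x,t)=s(x',t')\quad\Longleftrightarrow\quad\rho(x)=\rho(x')\ \text{ and }\ t'\in\mathfrak S_k\cdot t .
\end{equation}
In particular $V_\circ=s^{-1}(U)$, where $U$ is the open subset $M_0\setminus s(V\setminus V_\circ)$.

Let $P_\circ=g^{-1}(N_+)$. Through \eqref{eq:product} it is a $(\PP^{q-1})^k$-fibration over $V_\circ$. The group $B$ acts compatibly on $P$ and $M_+$, so the determinant is smooth on both. Hence the normal bundle of $P_\circ\to N_+$ is again $\Omega_f$.

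Choose a smooth projective compactification $\overline P$ of $P_\circ$ on which the two maps extend to morphisms
\[
V\xleftarrow{\ \bar f\ }\overline P\xrightarrow{\ \bar g\ }N_+ .
\]
We have $\bar f^{-1}(V_\circ)=P_\circ$, because $P_\circ\to V_\circ$ is proper. We also have $\pi\bar g=s\bar f$, because $M_0$ is separated.

Now $\dim\overline P=\dim V+d$ and $\dim N_+=\dim V+2d$. The composite
\[
\h(V)\xrightarrow{\ \bar g_*\bar f^*\ }\h(N_+)(d)\xrightarrow{\ \bar f_*\bar g^*\ }\h(V)
\]
is therefore represented by the refined intersection class
\[
\theta=(\bar f\times\bar f)_*(\bar g\times\bar g)^![\Delta_{N_+}]\in\CH_{\dim V}(V\times_{M_0}V).
\]

Over $U$, the map $P_\circ/\mathfrak S_k\to N_+\cap\pi^{-1}(U)$ is proper, injective and unramified, hence a closed embedding. The top Chern class of its normal bundle has degree $(-1)^dq^k$ on each fibre of $f$. The self-intersection formula gives
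\begin{equation}\label{eq:theta}
\theta|_{V_\circ\times_UV_\circ}=(-1)^dq^k\sum_{\tau\in\mathfrak S_k}[\Gamma_\tau],
\end{equation}
where $\Gamma_\tau$ is the graph of the permutation $\tau$. This permutation acts trivially on the factor $N^s$.

Choose $t\in T^k_\circ$. Let $i_t\colon\widetilde N\to V$ be the corresponding inclusion and $\mathrm{pr}\colon V\to\widetilde N$ the projection. Define
\[
\alpha=\bar g_*\bar f^*\,\mathrm{pr}^*,\qquad \beta=\frac{(-1)^d}{q^k\,k!}\;i_t^*\,\bar f_*\bar g^* .
\]
Up to this scalar, $\beta\alpha$ is represented by the class obtained from $\theta$ by Gysin restriction to $t$ in the second factor $T^k$ and push-forward along the first. Call the normalized class $\epsilon$. By \eqref{eq:fibres} it is supported on $\widetilde N\times_N\widetilde N$. By \eqref{eq:theta} it restricts to the diagonal over $N^s$.
\end{proof}

\section{Conclusion of the proof}

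We use two properties of the category $\langle\h(A)\rangle$. First, the Hodge conjecture holds for all powers of an Abelian surface \cite{MZ99}. Hence every morphism of Hodge structures between realizations of its objects is induced by a morphism of motives. Second, its objects are finite dimensional, so their homologically trivial endomorphisms are nilpotent \cite{Kim05}. Consequently idempotents lift from homological to rational equivalence, and an endomorphism acting as the identity in cohomology is invertible.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\IC_N$ be the intersection complex, normalized so that it restricts to the constant sheaf $\QQ$ on $N^s$. Saito's decomposition theorem \cite{Sai90} gives morphisms
\[
\IC_N\xrightarrow{\ i\ }R\rho_*\QQ_{\widetilde N}\xrightarrow{\ p\ }\IC_N
\]
which are the identity over $N^s$ and induce morphisms of Hodge structures in cohomology.

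The class $\epsilon$ of Proposition \ref{prop:epsilon} is a relative correspondence over $N$. It thus acts on $R\rho_*\QQ_{\widetilde N}$, compatibly with restriction to open subsets and with its action on $H^\bullet(\widetilde N,\QQ)$; see \cite{CH00}. Over $N^s$ it acts as the identity. An endomorphism of $\IC_N$ is determined by its restriction to a dense open subset, so
\begin{equation}\label{eq:identity}
p\,\epsilon\,i=p\,\epsilon^2\,i=\mathrm{id}_{\IC_N}.
\end{equation}

In cohomology, put $a=\alpha i$ and $b=p\beta$. These are morphisms of Hodge structures
\[
\IH^\bullet(N,\QQ)\xrightarrow{\ a\ }H^{\bullet+2d}(N_+,\QQ)(d)\xrightarrow{\ b\ }\IH^\bullet(N,\QQ),
\]
and $ba=\mathrm{id}$ by \eqref{eq:identity}. By Lemma \ref{lem:ambient}, the idempotent $ab$ lifts to an idempotent $\varpi$ of $\h(N_+)(d)$. Define $\ih(N)$ to be its image. The maps $a$ and $b$ identify its realization with $\IH^\bullet(N,\QQ)$. Property (ii) and the last assertion of the theorem follow from Lemma \ref{lem:ambient}.

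Consider the morphisms
\[
\ih(N)\xrightarrow{\ \beta\varpi\ }\h(\widetilde N)\xrightarrow{\ \varpi\alpha\ }\ih(N).
\]
Their composite acts on $\IH^\bullet(N,\QQ)$ as
\[
b\,\alpha\beta\,a=p\,\epsilon^2\,i=\mathrm{id}.
\]
It is therefore invertible, and $\ih(N)$ is a direct summand of $\h(\widetilde N)$. The realization of the inclusion is $\beta a=\epsilon i$. By \eqref{eq:identity}, this is induced by a split embedding of $\IC_N$ in $R\rho_*\QQ_{\widetilde N}$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The motive $\ih(N)^{\otimes j}$ lies in $\langle\h(A)\rangle$, is a summand of $\h(\widetilde N^j)$, and has realization $\IH^\bullet(N^j)$. This gives finite dimensionality and the statement on Hodge classes.

The Mumford--Tate conjecture holds for Abelian surfaces (see \cite{Lom16}), so the Tate conjecture holds for all powers of $A$. The correspondences exhibiting $\ih(N)^{\otimes j}$ as an object of $\langle\h(A)\rangle$ are defined over a finitely generated field. This gives the statement on Tate classes.

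Finally, let $X=N^j$, of dimension $m$. By \cite{Web04}, the natural map
\[
\IH^{2m-2i}(X,\QQ)(m)\to H_{2i}(X,\QQ)
\]
has image $W_{-2i}H_{2i}(X,\QQ)$. This map equals our inclusion in the cohomology of $\widetilde N^j$, followed by Poincar\'e duality and push-forward. Indeed, both are induced by morphisms from $\IC_X$ to the shifted dualizing complex which agree generically, and by Verdier duality the space of such morphisms is $\IH^0(X,\QQ)$. Polarizable Hodge structures are semisimple, so a Hodge class in $W_{-2i}H_{2i}(X,\QQ)$ lifts to a Hodge class in intersection cohomology. The lift is the class of a cycle on $\widetilde N^j$, and we push this cycle forward to $X$.
\end{proof}

\section{A conjecture}

Theorem \ref{thm:main} suggests the following extension of the result of \cite{Flo23}.

\begin{conjecture}\label{conj}
For all $A$, $v$ and $H$ as in Theorem \ref{thm:main}, the Albanese fibre $K_v(A,H)$ has an intersection Chow motive which belongs to $\langle\h(A)\rangle$.
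\end{conjecture}

The case $v=2v_0$ with $v_0^2=2$ follows from \cite{Flo23}. By the argument of the previous section, it would be enough to prove Proposition \ref{prop:epsilon} with $K_v(A,H)$ in place of $N$, and with any object of $\langle\h(A)\rangle$ in place of $\h(N_+)(d)$.

Our construction does not give this. The product decomposition \eqref{eq:product} rests on the divisibility of the determinant map on $T$, which we obtained by making the first two components of $w$ divisible by $e$. Treating the other half of the Albanese map in the same way would require the third component to be divisible by $e$ as well. For $e>1$ this is incompatible with $\langle w,z\rangle=-1$, the condition used to reach rank one.

\end{document}
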